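# Distributive lattices of varieties of Lie algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that, in characteristic zero, the identities of degree six of a variety of Lie algebras decide whether its lattice of subvarieties is distributive. This solves the Lie case of a problem posed by Bokut in 1976. The maximal distributive varieties are parametrized by $\mathbb P^1\times\mathbb P^2\times\mathbb P^1$. We also list the minimal non-distributive varieties, all of which are nilpotent of class six.

## 1. Introduction

Let us call a variety of algebras *distributive* if its subvarieties form a distributive lattice. In the Dniester Notebook [Dn], Bokut asked for a description of such varieties in terms of identities. In characteristic zero, the answer is known for associative algebras (Anan'in and Kemer [AK]), alternative and right alternative algebras (Martirosyan, see [DZ]), Novikov algebras (Dotsenko and Zhakhayev [DZ]), and bicommutative algebras (Drensky and Zhakhayev [DrZ]). In each case the answer is given by identities of degree three.

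Dotsenko and Zhakhayev point out that Lie algebras behave differently, since nothing obstructs distributivity before degree six. Several partial results are known in this case. Drensky [Dr] proved that $\mathfrak{sl}_2$ generates a distributive variety. Mishchenko studied solvable distributive varieties [Mi1] and proved that a non-solvable one contains a three-dimensional simple algebra [Mi2]. Ananichev [An] considered maximal distributive and minimal non-distributive varieties of Lie rings. Recently, Mashurov [Ma, Prop. 6.1] reduced the problem for transposed Poisson algebras to the problem for Lie algebras.

We give a criterion valid for all varieties of Lie algebras. Put
$$\mathrm{St}(x_1,\dots,x_j)\cdot f=\sum_{\pi\in S_j}\operatorname{sgn}(\pi)[x_{\pi1},[\dots,[x_{\pi j},f]\dots]],$$
and consider the following polynomials of degree six:
$$F_1=[x,[x,[[x,y],[x,z]]]],\qquad F_2=[[x,[x,y]],[x,[x,z]]],$$
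$$G_1=[[x,y],[[x,y],[x,z]]],\quad G_2=\mathrm{St}(x,y,z)\cdot[x,[x,y]],\quad G_3=[x,\mathrm{St}(x,y,z)\cdot[x,y]],$$
$$W_1=\sum_{\pi\in S_4}\operatorname{sgn}(\pi)[[[x_{\pi1},x_{\pi2}],x_1],[[x_{\pi3},x_{\pi4}],x_2]],\qquad W_2=\mathrm{St}(x_1,\dots,x_4)\cdot[x_1,x_2].$$

**Theorem** (Th. 3.9). *A variety of Lie algebras over a field of characteristic zero is distributive if and only if its identities include*

- *a nonzero linear combination of $F_1,F_2$,*
- *two linearly independent combinations of $G_1,G_2,G_3$, and*
- *a nonzero linear combination of $W_1,W_2$.*

As in [AK, DZ], we impose the identities forced by the first repeated irreducible modules and study their consequences for all values of the parameters. To control all degrees at once, we assemble highest weight vectors into modules over polynomial rings and bound the degrees of their generators.

Section 2 collects the background. Section 3 proves the theorem, and Section 4 describes the maximal distributive and minimal non-distributive varieties. The longer calculations, all done by hand, are in the appendices.

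## 2. Recollections

The ground field $\Bbbk$ has characteristic zero. Let $\mathcal L=\bigoplus\mathcal L_n$ be the free Lie algebra on a space $V$ of countable dimension. Varieties correspond to T-ideals $I\subset\mathcal L$.

We identify irreducible polynomial $GL(V)$-modules with partitions and call them *shapes*. We write $L_\lambda$ for the isotypic component of shape $\lambda$ in a module $L$. The *depth* of $\lambda$ is $|\lambda|-\lambda_1$. A *parent* of $\lambda$ is a shape obtained by removing one box.

**Proposition 2.1** (see [DZ, Prop. 2.3]). *The variety defined by $I$ is distributive if and only if $\mathcal L/I$ is multiplicity free.*

The modules $\mathcal L_n$ with $n\le5$ are multiplicity free, and $(1^n)$ does not occur for $n>2$. Moreover [Re, Ch. 8],
$$\mathcal L_4=(3,1)+(2,1^2),\qquad \mathcal L_5=(4,1)+(3,2)+(3,1^2)+(2^2,1)+(2,1^3),$$
$$\mathcal L_6=(5,1)+(4,2)+2(4,1^2)+(3^2)+3(3,2,1)+(3,1^3)+2(2^2,1^2)+(2,1^4).\tag{1}$$
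Inside $\mathcal L_6$ we have the direct sum of
$$[\mathcal L_3,\mathcal L_3]=(4,1^2)+(3^2)+(3,2,1)+(2^2,1^2)\quad\text{and}\quad[\mathcal L_2,[\mathcal L_2,\mathcal L_2]]=(3,2,1)+(2^2,1^2)+(2,1^4).$$
The $F_i$, $G_i$ and $W_i$ are bases of highest weight vectors for the three repeated shapes. Their independence will be visible in the calculations below.

In $L=\mathcal L/I$ we have $L_{n+1}=[V,L_n]$. By the Pieri rule, the multiplicity of a shape is therefore at most the sum of the multiplicities of its parents.

For a submodule $S\subset L_n$, let $S^+$ be the component of degree $n+1$ of the T-ideal generated by $S$. It is spanned by the elements $Df$, where $f\in S$ and $D$ is a derivation with $D(V)\subset L_2$.

**Lemma 2.2.** *Every shape of $S^+$ is obtained from a shape of $S$ by removing one box and adding two boxes in different rows. In particular, the depth grows by at most two. Moreover, $[V,S^+]\subset[V,S]^+$.*

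*Proof.* The first assertion is the Pieri rule. For the second, use $[v,Df]=D[v,f]-[Dv,f]$ and $[Dv,f]\in[V,[V,S]]$. ∎

**Proposition 2.3** (Razmyslov [Ra], Drensky [Dr]). *The identities of $\mathfrak{sl}_2$ follow from those of degree five. Its relatively free algebra is multiplicity free. In degrees $n\ge2$ it consists of the shapes $(\lambda_1,\lambda_2,\lambda_3)$ such that $\lambda_2>0$ and the three parts are not all of the same parity.*

We shall distinguish one generator $x$. We write $\ell_f$ for the derivation $x\mapsto f$, and $E_u$ for the derivation $u\mapsto x$. Generators not mentioned in the definition of a derivation are sent to zero.

## 3. Consequences of degree six identities and distributivity

Until Section 3.5, and in the appendices, $I$ is generated by four identities as in the main theorem, and $L=\mathcal L/I$. The first identity is written
$$F=\kappa F_1+\sigma F_2,\qquad(\kappa:\sigma)\in\mathbb P^1.$$
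Each shape in (1) occurs exactly once in $L_6$.

### 3.1. Modules of highest weight vectors

Let $N_p$ be the space of Lie polynomials in $x,u_1,\dots,u_p$ that are multilinear in the $u_i$, graded by the degree in $x$. Let $t_i$ act by the substitution $u_i\mapsto[x,u_i]$. Then
$$N_p=\mathrm{Lie}(p)\otimes\Bbbk[t_1,\dots,t_p],$$
and $\operatorname{ad}x$ is multiplication by $e=t_1+\dots+t_p$.

The operator $E_{u_i}$ kills multiples of $t_i$ and commutes with the other $t_j$. Hence $H_p=\bigcap_i\ker E_{u_i}$ is a submodule. Let $H_p(L)$ be its image in $L$. The multiplicity of the Specht module $S^\mu$ in $H_p(L)_d$ equals the multiplicity of the shape $(d,\mu)$ in $L$.

Suppose that all shapes of $S\subset L_{d+p}$ have first row $d$. Then, with the evident notation,
$$H_p(S^+)_{d+1}=\sum_i t_iH_p(S)_d.\tag{2}$$
Indeed, elements of $S$ have degree at most $d$ in $x$, so the commutator being substituted must be some $[x,u_i]$.

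**Lemma 3.1.** *The module $H_3$ is generated in degree $2$, and $H_4$ is generated in degrees at most $3$.*

*Proof.* The commuting operators $E_{u_i}$ define a Koszul complex $C^\bullet$ with $H^0(C)=H_p$. The term $C^j$ is the sum of the spaces $N_{p-j}$ obtained by omitting $j$ variables, with degrees lowered by $j$. We let $t_i$ act by zero when $u_i$ is omitted. This makes $C^\bullet$ a complex of graded $\Bbbk[t_1,\dots,t_p]$-modules, and $\operatorname{Tor}_j(C^j,\Bbbk)$ lies in degrees at most $1$.

This complex is the multilinear part of the cochain complex of the abelian Lie algebra spanned by the $E_{u_i}$. By Kostant's theorem [Ko], the $j$-th cohomology of that algebra with coefficients in the shape $\lambda$ is the irreducible $GL_1\times GL_p$-module of highest weight
$$(\lambda_{j+1}-j;\ \lambda_1+1,\dots,\lambda_j+1,\lambda_{j+2},\dots).$$
For $j\ge1$, the condition $H^j(C)_d\neq0$ thus forces $d+p\ge(j+1)(d+j)$, that is, $d+j+1\le p/j$.

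The space of generators $\operatorname{Tor}_0(H_p,\Bbbk)$ is filtered by subquotients of $\operatorname{Tor}_j(C^j,\Bbbk)$ and of $\operatorname{Tor}_{j+1}(H^j(C),\Bbbk)$ with $j\ge1$. The only possible contribution in degrees at least $p$ is $\operatorname{Tor}_2(H^1(C),\Bbbk)_p$, and it comes from the shape $(p-1,p-1)$. For $p=3$ that shape is absent. Since $H_3$ vanishes in degrees below $2$, the first claim follows.

For $p=4$, the space $H^1(C)_2$ is a trivial one-dimensional $S_4$-module. Let $P$ be the span of the $t_i$. We need the Koszul map
$$\Lambda^3P\otimes H^1(C)_1\longrightarrow\Lambda^2P\otimes H^1(C)_2$$
to be onto. This holds if multiplication $H^1(C)_1\to P^*\otimes H^1(C)_2$ has rank at least three.

Place $q=\mathrm{St}(x,u_2,u_3)\cdot[x,u_1]$ in the summand of $C^1$ that omits $u_4$. It is a cocycle, and $t_4q=0$. Setting all $u_i$ equal to $y$ turns $t_3q$ into $2[[x,[x,y]],[[x,y],y]]$. This is a nonzero $SL_2$-invariant, so it is not in the image of $E_y$. Hence $t_3q$ is not a coboundary. The image in $P^*$ therefore contains a non-invariant vector, and so it contains the three-dimensional irreducible summand. ∎

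### 3.2. Shapes of depth at most three

**Proposition 3.2.** *Every shape of depth at most three occurs in $L$ at most once.*

*Proof.* We have $H_1=t\Bbbk[t]$ and $H_2=st\Bbbk[s,t]$, and $F$ corresponds to $st(\kappa(s+t)^2+\sigma st)$. The quotient of $\Bbbk[s,t]$ by a symmetric quadric is the regular $S_2$-module in each positive degree. This settles depths one and two.

In $N_3$, denote the variables by $u,v,w$ and the corresponding operators by $r,s,t$. Indices $2,3$ will denote cyclic permutations of index $1$. Put $J_1=[u,[v,w]]$, so that $J_1+J_2+J_3=0$. By Lemma 3.1, $H_3$ is generated by $q_1,q_2,q_3$, where
$$q_1=\mathrm{St}(x,v,w)\cdot[x,u]=r(-rJ_1+sJ_2+tJ_3).$$
The group $S_3$ permutes the $q_i$, with a twist by the sign. Define
$$a_1=rq_1,\quad c_1=\tfrac12(sq_3+tq_2)=rstJ_1,\quad p_1=\tfrac12(sq_3-tq_2)=st(sJ_2-tJ_3),\quad b_1=p_2-p_3.$$
Then
$$eq_i=a_i+b_i-c_i,\qquad c_1+c_2+c_3=0,\qquad rp_1=sc_2-tc_3.\tag{3}$$

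The three copies of $S^{(2,1)}$ in degree three are generated by $a_1-a_2$, $b_1-b_2$ and $c_1-c_2$. Setting $u=v=y$, $w=z$ in $c_1-c_2$, $a_1-a_2$ and $e(q_1-q_2)$ gives $2G_1$, $2G_2$ and $2G_3$. In $H=H_3(L)$ the three generators are proportional, say in the ratio $(a:b:c)$. Put $\bar H=H/eH$.

Suppose first that $a+b\neq c$. Then $eH$ contains the sign module and $S^{(2,1)}$ in degree three. So $a_i=c_i=0$ and $p_1=p_2=p_3$ in $\bar H$. By (3), $\bar H$ vanishes in degree four. Hence every later component of $H$ is a quotient of its component of degree three, which is multiplicity free.

Suppose now that $a+b=c$. In $H$ the elements $eq_i$ are all equal, say to $f$, and $\sum c_i=0$ gives $ef=0$. Thus $ec_1=-\frac12rf$ and $eb_1=-\frac32rf$. The relation $cb_i=bc_i$ yields
$$(b-3c)t_if=0.\tag{4}$$

Let $R=\Bbbk[r,s,t]/(e)$, with augmentation ideal $\mathfrak m$. The $R$-module with generators $q_i$ and relation $\sum t_iq_i=0$ maps onto $\bar H$. It is isomorphic to $Rq\oplus\mathfrak m\varepsilon$ by $q_1\mapsto q+(s-t)\varepsilon$, since this map is onto and the Hilbert series agree. In these coordinates $cb_1=bc_1$ reads
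$$(b-3c)\,rq=2b\,r(s-t)\varepsilon.\tag{5}$$

We also need consequences of $F$. Put $R_1=-\ell_uF(v,w)$. Its images under $E_u,E_v,E_w$ are $-4F(v,w)$, $F(u,w)$, $F(v,u)$. It follows that
$$X_1=r(R_2+R_3-5R_1),\qquad Y_1=15[u,F(v,w)]+s(4R_1-R_3)+t(4R_1-R_2)$$
lie in $H_3\cap I$. Modulo $e$ we have
$$R_1=\kappa\, rstJ_1+\sigma(t-s)(s^2J_2-t^2J_3).$$
The cyclic substitution $J_1\mapsto r$ extracts $-2rst$ times the coefficient of $q$. The cyclic substitution $J_1\mapsto r(s-t)$ extracts $rst$ times the coefficient of $\varepsilon$. With $\omega=r^2+s^2+t^2$, we obtain
$$\begin{aligned}2(X_1-X_2)&=6\kappa(r^2-s^2)q+(6\kappa-9\sigma)t\omega\varepsilon,\\ 2(Y_2-Y_1)&=(9\kappa+15\sigma)(r^2-s^2)q+(9\kappa-21\sigma)t\omega\varepsilon.\end{aligned}\tag{6}$$
There are three cases.

*Case $b\neq0$ and $b\ne3c$.* By (4), $H=\bar H$ in degrees at least four. Relation (5) has the form $t_i(q_i-\nu q)=0$ with $\nu\ne1$, so $\bar H$ is a quotient of $\bigoplus_iR/(t_i)$. Each component of this module is induced from a character of $S_2$, and is therefore multiplicity free.

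*Case $b=0$.* Here $c\ne0$, and again $H=\bar H$ in degrees at least four. Relation (5) gives $\mathfrak mq=0$, and then (6) gives $\mathfrak m\omega\varepsilon=0$. The positive components of $R/(\omega)$ are two-dimensional, and a transposition has eigenvalues $1,-1$ on each. They are multiplicity free.

*Case $b=3c$.* Relation (5) kills $\mathfrak m^3\varepsilon$. Then (6) kills $(r^2-s^2)q$ and its conjugates. So $\bar H$ has dimension at most one in degree four and vanishes in degree five. In degree four, $eH$ is spanned by the $t_if$ and is a quotient of $S^{(2,1)}$. Hence $H$ is multiplicity free in degree four, and all later components are quotients of that one. ∎

### 3.3. The remaining shapes of degree seven

In Appendix A we choose a rational basis $g_1,g_2,g_3$ of the multiplicity space of $(3,2,1)$ in $\mathcal L_6$. The vector $g_1$ corresponds to the copy in $[\mathcal L_2,[\mathcal L_2,\mathcal L_2]]$, and $g_3$ to the copy in $[\mathcal L_3,\mathcal L_3]$. Let $\varphi=(\varphi_1:\varphi_2:\varphi_3)$ be the ratio of their images in $L$.

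We call $I$ *exceptional* if $\kappa=0$, $\varphi=(0:1:0)$ and $W_1\in I$.

**Proposition 3.3.** *A shape $\lambda\vdash7$ of depth at least four occurs in $L$ at most once. If it occurs, the following holds.*

1. *For $(3,2,1^2)$: $I$ is exceptional, and $\lambda$ does not occur in $[L_3,L_4]$.*
2. *For $(3,1^4)$: either $I$ is exceptional, or $\varphi_1:\varphi_3=3:2$ and $L_\lambda\subset L_{(2^2,1^2)}^+$.*
3. *For $(3,2^2)$: either $\varphi=(3:0:1)$ and $\mathfrak{sl}_2$ satisfies $I$, or else $\varphi_1/\varphi_3\notin\mathbb Q$, $2\varphi_1-6\varphi_2+3\varphi_3=0$ and $L_\lambda\subset L_{(2^2,1^2)}^+$.*
4. *For $(3^2,1)$: the $\varphi_i$ are linearly independent over $\mathbb Q$, and $L_\lambda\subset L_{(2^2,1^2)}^+$.*
5. *For $(2^3,1)$: $\varphi$ is $(3:1:0)$ or $(1:1:2)$, and $L_\lambda\subset L_{(3,2,1)}^+$.*
6. *For $(2^2,1^3)$: $\varphi_1+\varphi_3=0$, and $L_\lambda\subset L_{(3,2,1)}^+$.*
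7. *For $(2,1^5)$: $L_\lambda\subset L_{(2^2,1^2)}^+\cap L_{(3,1^3)}^+$.*

The proof is in Appendix A. If $I$ is not exceptional, the conditions in items 2–6 are mutually exclusive. Hence one of four cases occurs:

- $L_7$ has no shape of depth four;
- $I$ is not exceptional, and $L_7$ has a single shape of depth four, lying in $L_{(2^2,1^2)}^+$;
- $(3,2^2)$ occurs and $\mathfrak{sl}_2$ satisfies $I$;
- $I$ is exceptional.

### 3.4. Higher degrees

We treat the four cases in order. By Proposition 3.2, only shapes of depth at least four need attention.

**Proposition 3.4.** *If $L_7$ has no shape of depth four, then $L$ is multiplicity free.*

*Proof.* By Lemma 3.1, no shape of depth four occurs in degrees $n\ge7$. Let $S_n\subset L_n$ be the part of depth three and $T_n$ the part of depth at least five. The Pieri rule gives $[V,S_n]\subset S_{n+1}$ for $n\ge6$, and $T_{n+1}\subset[V,T_n]$ for $n\ge7$.

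Items 5–7 of Proposition 3.3 say that $T_7\subset S_6^+$. By Lemma 2.2 and induction, $T_{n+1}\subset S_n^+$ for all $n\ge6$. Thus all shapes of $T_n$, $n\ge7$, have depth exactly five. For $n\ge8$, such a shape has at most one parent in $L$, namely the one with a shorter first row. So it occurs at most once. ∎

**Proposition 3.5.** *In the second case, no shape of depth at least four occurs in degrees $n\ge8$.*

*Proof.* The shapes $(3,2,1^2)$, $(2^3,1)$ and $(2^2,1^3)$ are absent, so $L_{(2^2,1^2)}$ is central. By Lemma 2.2 and item 7, the whole part of $L_7$ of depth at least four is central. It therefore suffices to show that $H_4(L)_4=0$. Lemma 3.1 then excludes depth four in all degrees $n\ge8$, and the Pieri rule excludes greater depths.

By (2) and Lemma 3.1, $H_4(L)$ coincides in degrees at least three with the submodule generated by $S^{(2,1^2)}\subset H_4(L)_2$. This submodule is killed by $e$. We use the coordinates
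$$\tau_1=t_1+t_2-t_3-t_4,\quad\tau_2=t_1-t_2+t_3-t_4,\quad\tau_3=t_1-t_2-t_3+t_4.\tag{7}$$
After a twist by the sign, the graded dual of the submodule is a space of polynomial vector fields on $\Bbbk^3$, closed under partial derivatives.

Its linear fields form one irreducible summand of the multiplicity free $S_4$-module of $3\times3$ matrices. They are the scalar matrices for $(3,1^4)$, the traceless diagonal matrices for $(3,2^2)$, and the skew-symmetric matrices for $(3^2,1)$. In each case, a homogeneous quadratic vector field whose Jacobian takes values in that space is zero. Hence $H_4(L)_4=0$. ∎

**Proposition 3.6.** *If $(3,2^2)$ occurs and $\mathfrak{sl}_2$ satisfies $I$, then $L$ is multiplicity free.*

*Proof.* Let $K$ be the kernel of the map from $L$ to the relatively free algebra of $\mathfrak{sl}_2$. By Proposition 2.3, $K_{n+1}=K_n^+$ for $n\ge5$. Since $L_7$ is multiplicity free, the only possible shapes of $K_7$ are $(5,1^2)$, $(4,1^3)$ and $(2,1^5)$.

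We first exclude $(4,1^3)$, in the notation of Section 3.2. The algebra $\mathfrak{sl}_2$ satisfies $F_1$ but not $F_2$, so we may take $\kappa=1$, $\sigma=0$. Evaluation on root vectors, with $(r,s,t)=(1,1,-1)$ and $(J_1,J_2,J_3)=(1,-1,0)$, gives $(a:b:c)=(2:1:1)$. The sign component of $H_3(L)_4$ is thus spanned by $e\alpha$, where $\alpha=\sum a_i=e\sum q_i$.

We have $b_i=c_i$ and $a_i=\alpha/3+2c_i$. By (3), $e\alpha=\sum t_ia_i$, and hence $e\alpha=3\sum t_ic_i$. Expanding $X_1$ gives
$$X_1=-4e^2q_1+2ea_1+(10e-6r)c_1.$$
Therefore $0=\sum X_i=-4e\alpha$, as required.

Now no shape of $L_7$ has $(3,1^3)$ as a parent, so $L_{(3,1^3)}$ is central. By item 7 and Lemma 2.2, so is $L_{(2,1^5)}$. The shapes of $L_{(2,1^5)}^+$ have at least five rows, while all other shapes of $L_7$ have at most three. Hence $L_{(2,1^5)}^+=0$ and $K_8=K_{(5,1^2)}^+$. The next statement is proved in Appendix B.

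**Lemma 3.7.** *$K_8$ has no shape of depth four.*

Consequently $H_4(L)_3=S^{(2,2)}$ and $H_4(L)_4=S^{(3,1)}$. Span the former by $f_1,f_2,f_3$ with zero sum, permuted like the three pairings in (7). The isomorphism type in degree four forces $ef_i=0$ and $\tau_i(f_j-f_k)=0$ for $\{i,j,k\}=\{1,2,3\}$.

For $i\ne j$ this gives $\tau_if_j=-\frac12\tau_if_i$, and so $\tau_i\tau_jf_i=\frac14\tau_i\tau_jf_i=0$. By Lemma 3.1, $H_4(L)_d$ is spanned by the three elements $\tau_i^{d-3}f_i$ for $d\ge4$. By Proposition 2.3, the corresponding space for $\mathfrak{sl}_2$ has dimension three.

Thus $K_n$ has no shape of depth four for $n\ge7$. It has none of depth three either, since $(d,3)$ and $(d,2,1)$ occur for $\mathfrak{sl}_2$ and $(d,1^3)$ is absent from $L$. By Lemma 2.2 and induction, all shapes of $K_n$ have depth two for $n\ge8$. Propositions 2.3 and 3.2 finish the proof. ∎

**Proposition 3.8.** *If $I$ is exceptional, then $L$ is multiplicity free.*

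*Proof.* Here $[L_3,L_3]=L_{(3^2)}$. In $H_3(L)$ we have $c_i=0$ and $p_1=p_2=p_3$, so $t_ip_j=0$ by (3). Together with (2) and items 1 and 4, this gives $L_{(3^2)}^+=0$. Also, $H_3(L)_4$ is spanned by the $t_i^2q_i$, so $(4,3)$ is absent.

It follows that $\bar L=L/L_{(3^2)}$ is a quotient of
$$A=\mathcal L/[\mathcal L_{\ge3},\mathcal L_{\ge3}].$$
We recall the known structure of this algebra [Vo, GMZ]. The enveloping algebra $U$ of $\mathcal L/\mathcal L_{\ge3}$ is isomorphic to $\operatorname{Sym}(V\oplus\Lambda^2V)$ as a $GL(V)$-module, so it contains every shape once. The Magnus embedding identifies $A_{\ge3}$ with the kernel of multiplication $U\otimes V\to U$. Hence a shape of degree at least three with $j$ parents occurs $j-1$ times in $A$.

The operator $\operatorname{ad}x$ is injective on $A_{\ge3}$. The same holds for an odd generator $\xi$ (see Appendix A), because $\xi^2$ is not a zero divisor in the enveloping superalgebra. Lengthening the first row or the first column therefore gives an injection of multiplicity spaces of $A$. These injections preserve $K=\ker(A\to\bar L)$.

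Call the shapes $(p,1^q)$ and $(p,2,1^q)$ *good*. A good shape occurs in $A$ at most twice, and it occurs twice only if it contains $(3,2,1)$. Since $(3,2,1)$ occurs in $K$, every good shape occurs in $\bar L$ at most once.

All shapes of $\bar L_7$ are good. Suppose that $\lambda$ is a shape of $\bar L$ that is not good, of least degree $n\ge8$. It has a good parent, so it is $(p,3,1^q)$ or $(p,2^2,1^q)$. Unless $\lambda$ is $(4,3,1)$ or $(3,2^2,1)$, shortening its first row or column gives a shape that is not good and has the same number of parents. The injection above is then bijective, and $A_\lambda\subset K$, a contradiction.

The two remaining shapes occur twice in $A$. We find two copies of each in $K$. Let $J\subset U$ be the ideal generated by $\Lambda^2V$.

For the first copy, take a highest weight vector $f\in K$ of shape $(3^2,1)$, respectively $(2^3,1)$. Multiplication is injective on $\operatorname{Sym}^3(\Lambda^2V)\otimes V$, so $f\notin J^3\otimes V$. Since $x$ is not a zero divisor in $U/J^3$, we also have $[x,f]\notin J^3\otimes V$.

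The second copy lies in $J^3\otimes V$. For $(4,3,1)$ take $[[x,y],G_1]$, whose coefficient at $z$ is $[x,y]^3x\ne0$. For $(3,2^2,1)$ use the notation of Appendix A and take $(hg_1'-kg_1)\cdot\zeta$, where $g_1'$ is the image of $g_1$ under the derivation $\xi\mapsto\eta$. Its coefficient at $\zeta$ is $2(hl-k^2)(h\eta-k\xi)\ne0$.

Thus all shapes of $\bar L$ are good. ∎

### 3.5. The main theorem

**Theorem 3.9.** *For a variety of Lie algebras over a field of characteristic zero, the following are equivalent.*

1. *The variety is distributive.*
2. *The degree six component of its free algebra is multiplicity free.*
3. *It satisfies a nonzero combination of the $F_i$, two independent combinations of the $G_i$, and a nonzero combination of the $W_i$.*

*Proof.* Proposition 2.1 gives $1\Rightarrow2$, and (1) gives $2\Leftrightarrow3$. Under condition 3, the free algebra of the variety is a quotient of one of the algebras $L$ above. That algebra is multiplicity free by Propositions 3.2–3.6 and 3.8. Proposition 2.1 gives condition 1. ∎

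## 4. Maximal distributive and minimal non-distributive varieties

**Corollary 4.1.** *Every distributive variety of Lie algebras lies in a maximal one. The maximal ones correspond bijectively to the $\Bbbk$-points of $\mathbb P^1\times\mathbb P^2\times\mathbb P^1$.*

*Proof.* The varieties defined by the four identities of Theorem 3.9 are distributive. Every distributive variety lies in one of them, and they are pairwise incomparable in degree six. ∎

**Corollary 4.2.** *Every non-distributive variety of Lie algebras contains a minimal non-distributive one. The minimal ones are nilpotent of class six. There is one for $(4,1^2)$, one for $(2^2,1^2)$, and a family parametrized by $\mathbb P^2$ for $(3,2,1)$.*

*Proof.* Let $N\subset\mathcal L_6$ be a submodule whose quotient is two copies of one shape. Let $I_N$ be the sum of all T-ideals whose degree six component lies in $N$. It contains $N\oplus\mathcal L_{\ge7}$ and defines a non-distributive variety.

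By Theorem 3.9, the T-ideal of every non-distributive variety lies in some $I_N$, and every T-ideal strictly containing $I_N$ defines a distributive variety. The possible $N$ are read off from (1). ∎

## Appendix A. Proof of Proposition 3.3

### A.1. Notation

On a purely odd space with basis $\xi,\eta,\zeta,\theta$, the shape $\lambda$ gives the irreducible module whose highest weight is the conjugate of $\lambda$. We may thus compute in the free Lie superalgebra, where $I$ is stable under all derivations.

In the free associative algebra on $\xi,\eta$, put
$$h=2\xi^2,\quad k=\xi\eta+\eta\xi,\quad l=2\eta^2,\quad\delta=\xi\eta-\eta\xi,\quad m=[\xi,k],\quad n=\tfrac12[\xi,l].$$
Then $[\xi,h]=[\eta,l]=0$, and
$$[\eta,h]=-2m,\quad[\eta,k]=-n,\quad[\xi,m]=\tfrac12[h,k],\quad[\xi,n]=[\eta,m]=\tfrac14[h,l],\quad[\eta,n]=\tfrac12[k,l].$$
Words in $h,k,l,m,n$ followed by one of $1,\xi,\eta,\delta$ form a basis. The odd derivations that we need act as follows.

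| | $h$ | $k$ | $l$ | $m$ | $n$ | $\delta$ |
|---|---|---|---|---|---|---|
| $\xi\mapsto h$ | $0$ | $2m$ | $0$ | $0$ | $\frac12[h,l]$ | $2h\eta-2m$ |
| $\xi\mapsto k$ | $-2m$ | $n$ | $0$ | $-\frac14[h,l]$ | $\frac12[k,l]$ | $2k\eta-n$ |
| $\eta\mapsto h$ | $0$ | $0$ | $4m$ | $0$ | $-[h,k]$ | $-2h\xi$ |
| $\eta\mapsto k$ | $0$ | $-m$ | $2n$ | $\frac12[h,k]$ | $-\frac14[h,l]$ | $-2k\xi-m$ |
| $\eta\mapsto l$ | $0$ | $-2n$ | $0$ | $\frac12[h,l]$ | $0$ | $-2l\xi-2n$ |

A dot denotes the adjoint action. If a Lie element is written as $f=f_\xi\xi+f_\eta\eta$, its images under $\xi\mapsto\zeta$ and $\eta\mapsto\zeta$ are $f_\xi\cdot\zeta$ and $f_\eta\cdot\zeta$.

The highest weight vectors of shape $(3,2,1)$ have the basis $g_i\cdot\zeta$, where
$$g_1=2(lh-kk)\xi+2[h,k]\eta,\quad g_2=[h,k]\eta-\tfrac12[h,l]\xi-2hn+2km,\quad g_3=m\delta-3nh+3mk.$$
Indeed, these operators are independent, are killed by $\eta\mapsto\xi$, and annihilate $\xi$ and $\eta$. Up to nonzero factors, $W_1$ and $W_2$ correspond to $[m,m]$ and $[h,[h,l]]-2[k,[h,k]]$. We use these normalizations in A.2–A.5.

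For each $\lambda$, consider the functionals $\psi$ on the corresponding weight space that vanish on $I$ and on the images of the lowering operators. They form a space whose dimension is the multiplicity of $\lambda$ in $L$.

A derivation $D$ of suitable weight gives a *$g$-row* $(\psi(D(g_i\cdot\zeta)))_i$ and a *$W$-row* $(\psi(DW_i))_i$. We record rows up to an overall sign. Every $g$-row is a multiple of $\varphi$, and the $W$-rows span a space of dimension at most one. In particular, if one $g$-row determines $\psi$, the multiplicity is at most one. In that case a nonzero $g$-row or $W$-row shows that $L_\lambda$ lies in $L_{(3,2,1)}^+$ or $L_{(2^2,1^2)}^+$, respectively.

Below, $\psi\neq0$. For an operator $f$, we write $f\equiv\alpha$ to mean $\psi(f\cdot\zeta)=\alpha$.

### A.2. Shapes with two columns

For $(2^3,1)$, vanishing on the image of $\xi\mapsto\eta$ shows that the values of $\psi$ on
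$$hk\cdot n,\quad kh\cdot n,\quad kk\cdot m,\quad hl\cdot m,\quad lh\cdot m$$
have the form $X,\ -X,\ Y,\ -X-2Y,\ X-2Y$. The $g$-row of $\zeta\mapsto k$ is $(-2X-6Y,\ X-2Y,\ 5X)$. The $W$-rows of $\xi\mapsto k$ and $\eta\mapsto l$ are $(X,-8Y)$ and $(-2X,-12X)$. Thus $X(3X+4Y)=0$, which proves item 5.

For $(2^2,1^3)$, the values on $hk\cdot m,\ kh\cdot m,\ hh\cdot n$ are $X,\ Y,\ -2X-2Y$. The $g$-row of $\zeta\mapsto h$ is $(4Y-4X,\ -6X-4Y,\ 4X-4Y)$. This proves item 6.

The shape $(2,1^5)$ occurs once in $\mathcal L$, with highest weight vector $hh\cdot m$. The derivation $\eta\mapsto h$ sends $W_2$ to $4hh\cdot m$. Put $N=4m-h\eta+k\xi$. Then $hN\cdot\zeta$ is a highest weight vector of shape $(3,1^3)$, and $hN\cdot h=-2hh\cdot m$. This proves item 7.

### A.3. The shape $(3,2,1^2)$

The functional vanishes on the images under $\xi\mapsto\eta$ of $hhk$, $hkh$, $khh$, $hh\delta$, $hm\xi$, $mh\xi$. It also vanishes on $f_\eta$ for $f=hl\cdot m$, $lh\cdot m$, $kk\cdot m$, $hk\cdot n$. These ten relations give
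$$\begin{gathered}
khk\equiv u,\quad hkk\equiv u+d,\quad kkh\equiv v,\quad mm\equiv M,\quad hk\delta\equiv Z,\quad kh\delta\equiv-Z,\\
hhl\equiv-4u-2d,\quad hlh\equiv-2(u+d+v),\quad lhh\equiv-2(u+v),\\
hm\eta\equiv-\tfrac{u+d+v}2,\quad mh\eta\equiv-\tfrac d2,\quad km\xi\equiv\tfrac{v-Z}4,\quad mk\xi\equiv-\tfrac Z2,\\
hn\xi\equiv\tfrac{u+d+Z}2,\quad nh\xi\equiv Z+\tfrac d2 .
\end{gathered}$$
Put $w=2u+3v$. The $g$-rows of $\zeta\mapsto[\xi,\zeta]$, $\xi\mapsto h$ and $\eta\mapsto k$ form the matrix
$$\begin{pmatrix}d-w-2Z&\frac16(w-8u-15Z)&2M-5Z-d\\ 3Z-3w&3u+d-w+4M&4d-4M\\ \frac12(8d+w+5Z)&\frac16(6d+w-2u+3Z-12M)&4M\end{pmatrix}.\tag{8}$$
The $W$-rows of $\eta\mapsto[\eta,\zeta]$ and $\operatorname{ad}\zeta$ form the matrix
$$\begin{pmatrix}-d/2&3Z-d-5u\\2M&\frac13(12d+4w-20u)\end{pmatrix}.\tag{9}$$
Both matrices have rank at most one.

Suppose that the third column of (8) is nonzero, and that the first is $\gamma$ times the third. Solving these three equations and rescaling $\psi$, we get
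$$d=2\gamma(6-5\gamma),\quad Z=6\gamma(\gamma-1),\quad M=(2\gamma-3)(\gamma-3),\quad w=2\gamma(8\gamma-3)(\gamma-1).$$
Combining the rows of (8) with coefficients $(1,1,5)$ and $(0,1,9)$ eliminates $u$. The last two columns become
$$\begin{pmatrix}-18(4\gamma-3)(\gamma-1)&-6(4\gamma^2+16\gamma-27)\\8\gamma^3-112\gamma^2+222\gamma-126&24(\gamma^2-10\gamma+12)\end{pmatrix}.$$
The determinant vanishes, so
$$16\gamma^5-304\gamma^4+1132\gamma^3-1320\gamma^2+99\gamma+405=0.\tag{10}$$
In particular, $\gamma\ne3/2$. The lower right minor of (8) and the determinant of (9) give
$$\begin{aligned}u(\gamma^2-10\gamma+12)&=(2\gamma-3)(12\gamma^3-53\gamma^2+24\gamma+27),\\u(4\gamma^2+15\gamma-27)&=2\gamma(\gamma-1)(2\gamma-3)(8\gamma^2-24\gamma+27).\end{aligned}$$
Eliminating $u$, we obtain
$$16\gamma^6-272\gamma^5+966\gamma^4-819\gamma^3-135\gamma^2-405\gamma+729=0.\tag{11}$$
Modulo $7$, the Euclidean algorithm for (11) and (10) has remainders $\gamma^4+\gamma^3+5\gamma^2+3$, then $2\gamma$, then $3$. So the two polynomials are coprime over $\mathbb Q$, a contradiction.

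Hence the third column of (8) vanishes, and $d=M=Z=0$. If $w\neq0$, the rank condition gives both $3w=14u$ and $3w=12u$, which is impossible. So $w=0$, and $\psi$ is unique up to a factor. The rows show that $\varphi=(0:1:0)$ and $W_1\in I$.

In this weight, $[\mathcal L_3,\mathcal L_4]$ is spanned by the operators
$$[h,k]k,\quad[h,k]\delta,\quad[h,l]h,\quad mm,\quad mh\eta,\quad mk\xi,\quad nh\xi$$
applied to $\zeta$. The functional $\psi$ vanishes on all of them, and hence on the consequences of $F_2$.

If $\kappa\ne0$, then $\psi$ would vanish on the consequences of the whole component $\mathcal L_{(4,1^2)}$. That component contains
$$\Theta=\sum_{\pi\in S_4}\operatorname{sgn}(\pi)[[\theta_{\pi4},\xi],[\theta_{\pi1},[\theta_{\pi2},[\theta_{\pi3},\xi]]]],\qquad(\theta_1,\dots,\theta_4)=(\xi,\eta,\zeta,\theta).$$
Up to sign, $\theta\mapsto k$ turns $\Theta$ into the operator
$$2mN+2k(hk-2kh-m\xi)+2([h,n]-3[k,m])\xi+h(m\eta-n\xi+2kk-k\delta-\tfrac12[h,l]).$$
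Its value is $0+5u+2u+3u\neq0$. Thus $\kappa=0$, which proves item 1.

### A.4. The shape $(3,1^4)$

Use the image of $hhh$ under $\xi\mapsto\eta$, and $f_\eta$ for $f=hk\cdot m$, $kh\cdot m$, $hh\cdot n$. They give
$$hkh\equiv2X,\quad khh\equiv2Y,\quad hhk\equiv-2X-2Y,\quad hh\delta\equiv2X+2Y,\quad hm\xi\equiv X,\quad mh\xi\equiv X-Y.$$
The $g$-row of $\eta\mapsto h$ is $(12(X-Y),\ -6X-8Y,\ 8(X-Y))$, which determines $\psi$. The $W$-row of $\eta\mapsto[\xi,\zeta]$ is $(X-Y,\ -2X-8Y)$. If $X\ne Y$, we obtain the second alternative of item 2.

If $X=Y$, then $\varphi=(0:1:0)$ and $W_1\in I$. Moreover $\psi$ vanishes on $[h,k]h$ and $mh\xi$, and hence on $[\mathcal L_3,\mathcal L_4]$. Up to sign, $\theta\mapsto h$ turns $\Theta$ into
$$2khh+4[h,m]\xi-h(3hk-kh-h\delta-2m\xi)\equiv12X+16Y\ne0.$$
As before, $\kappa=0$, and $I$ is exceptional.

### A.5. The shape $(3,2^2)$

Here $\psi$ is $SL_2$-invariant, so it is alternating on cubic words in $h,k,l$. Using also $f_\xi$ for $f=kk\cdot m$ and $hk\cdot n$, we find
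$$\begin{gathered}km\eta\equiv kn\xi\equiv X,\quad hn\eta\equiv lm\xi\equiv-2X,\quad mk\eta\equiv nk\xi\equiv Y,\quad nh\eta\equiv ml\xi\equiv-2Y,\\mn\equiv M,\quad nm\equiv-M,\quad hkl\equiv4Y,\quad kk\delta\equiv4X-2Y,\quad hl\delta\equiv lh\delta\equiv4Y-8X.\end{gathered}$$
Put $s=X+Y$ and $t=M-2Y$. The $g$-rows of $\zeta\mapsto[\eta,\zeta]$ and $\eta\mapsto l$ are
$$(30Y-12s,\ 6s,\ 10Y+2t),\qquad(12s,\ 4s+4t,\ 8t).$$
The first determines $\psi$. The $W$-row of $\xi\mapsto[\eta,\zeta]$ is $(2t,16s)$.

Comparing $\varphi_1-3\varphi_3$ with $\varphi_2$ in the two $g$-rows gives $5s^2-3st+t^2=0$. If $(s,t)\neq(0,0)$, then $s/t\notin\mathbb Q$, and the second alternative of item 3 holds.

Let $s=t=0$, so that $\varphi=(3:0:1)$. The free algebra of $\mathfrak{sl}_2$ contains $(3,2^2)$ but not $(2^2,1^2)$. Its functional therefore also has $s=t=0$, and so it is proportional to $\psi$. It follows that $\mathfrak{sl}_2$ satisfies our identities of shapes $(3,2,1)$ and $(2^2,1^2)$.

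It remains to treat $F$. After extending scalars, identify $\mathfrak{sl}_2$ with $\Bbbk^3$ under the cross product, and put $w=y\times z$. Then $F_1=0$ and $F_2=(x,x)(x,w)x$. The coordinates of $\ell_wF_2$ are polynomials in $x_i,w_j$ with nonnegative coefficients, and the first contains $x_1^3w_1^2$.

On polynomials in $x,w$ that are homogeneous in $w$, Cayley's operator $\Omega=\det(\partial_x,\partial_y,\partial_z)$ acts as a positive multiple of $\sum\partial_{x_i}\partial_{w_i}$. Thus $\Omega^2\ell_wF_2\ne0$, so $\ell_wF_2$ has a nonzero component of shape $(3,2^2)$. Since $\psi$ vanishes on $I$, we must have $\sigma=0$. This proves item 3.

### A.6. The shape $(3^2,1)$

We return to even variables, with operators in $x,y$ acting on $z$. Put $w=[x,y]$, $w_x=[x,w]$, $w_{xy}=[x,w_y]$, and so on. A rational basis of highest weight vectors of shape $(3,2,1)$ is given by the operators
$$w_{xx}y-w_{xy}x+ww_x,\qquad w_xyx+2w_xw-w_yxx,\qquad wwx.$$

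We use the basis of words in symmetrized derivatives of $w$, followed by symmetrized monomials in $x,y$. By $SL_2$-invariance, the only possibly nonzero values of $\psi$ are
$$\begin{gathered}www\equiv T,\quad w_xw_y\equiv-w_yw_x\equiv M,\quad ww_xy\equiv-ww_yx\equiv X,\quad w_xwy\equiv-w_ywx\equiv Y,\\w_{xx}yy\equiv w_{yy}xx\equiv-w_{xy}(xy+yx)\equiv2Z.\end{gathered}$$
Applying $x\mapsto z$ to $[w,[w,w_x]]$ and $[w_{xx},w_y]$ gives $3T=4X-2Y$ and $3Z=-4M-3Y$.

In the above basis of highest weight vectors, the rows of $z\mapsto[y,z]$ and $x\mapsto w$ are
$$\big(X-3Y-4M,\ M+3Y,\ \tfrac13(2X-Y)\big),\qquad\big(X-Y+M,\ -4M,\ \tfrac13(7X+Y)\big).$$
The first determines $\psi$, and the second is a multiple of the first. So $(X,Y,M)$ is an eigenvector of a rational matrix whose characteristic polynomial is proportional to
$$19\tau^3-75\tau^2+63\tau-32.$$
This cubic has no root modulo $11$, so it is irreducible over $\mathbb Q$. Hence $X,Y,M$ are linearly independent over $\mathbb Q$, and so are the $\varphi_i$.

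Finally, $\mathrm{St}(x,y,z,w)\cdot w$ is a consequence of $W_2$. Its operator is
$$www+[w_y,w]x+w_ywx-w_xwy-[w_x,w]y\equiv T+2X-4Y=\tfrac13(10X-14Y)\ne0.$$
This proves item 4. ∎

## Appendix B. Proof of Lemma 3.7

Let $f(y,z)\in K_6$ correspond to $st(s^2-t^2)\in H_2$. It has shape $(4,2)$ and is symmetric in $y,z$. The element $g(y,z)=f([x,y],z)$ is skew-symmetric in $L$ and generates $K_{(5,1^2)}$.

Work in the weight space $x^4uvyz$ of $K_8$, modulo the images of $\ell_u,\ell_v,\ell_y,\ell_z$. We must show that this quotient is zero. Commuting lowering operators past derivations shows that it is spanned by
$$\Phi(uv;yz)=\ell_{[u,v]}g(y,z)$$
and its permutations.

In degrees at least three in $x$, the only shape contributing to $K_7$ is $(5,1^2)$. The relevant weight spaces are therefore spanned by lowerings of $g$. This gives
$$28f([u,y],z)=5\ell_ug(y,z)-5\ell_yg(u,z)-2\ell_zg(u,y),\tag{12}$$
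$$84\,\ell_{[u,v]}f(y,z)=4\ell_y\ell_zg(u,v)-5\big(\ell_u\ell_yg(v,z)+\ell_u\ell_zg(v,y)-\ell_v\ell_yg(u,z)-\ell_v\ell_zg(u,y)\big).\tag{13}$$
In each formula, symmetry leaves two unknown coefficients. They are found by applying $E_u$ and $E_z$ to (12), and then $E_y$ to (13).

Let $t_y$ be the derivation $y\mapsto[x,y]$. Then
$$\Phi(uv;yz)=t_y\ell_{[u,v]}f(y,z)+f([[u,v],y],z).$$
In our quotient, $t_y\ell_u\ell_yg(v,z)=-\Phi(uy;vz)$ and $t_y\ell_u\ell_zg(v,y)=0$. Substituting (12) and (13), we obtain
$$69\,\Phi(uv;yz)=5\Phi(uy;vz)-5\Phi(vy;uz)-4\Phi(zy;uv).$$
The permutations of this equation form a linear system whose integer matrix is strictly diagonally dominant. Hence all the $\Phi$ vanish. ∎

## References

[AK] A. Z. Anan'in, A. R. Kemer, Varieties of associative algebras whose lattices of subvarieties are distributive, *Siberian Math. J.* 17 (1976), 549–554.

[An] D. S. Ananichev, Almost distributive varieties of Lie rings, *Sb. Math.* 186 (1995), 465–483.

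[Dn] Dniester notebook: unsolved problems in the theory of rings and modules, in *Non-associative Algebra and Its Applications*, Chapman & Hall/CRC, 2006, 461–516.

[DZ] V. Dotsenko, B. Zhakhayev, Distributive lattices of varieties of Novikov algebras, *Manuscripta Math.* 176 (2025), Paper 29; arXiv:2406.19319.

[Dr] V. Drensky, Representations of the symmetric group and varieties of linear algebras, *Math. USSR-Sb.* 43 (1982), 85–101.

[DrZ] V. Drensky, B. Zhakhayev, Varieties of bicommutative algebras with identity of degree three, arXiv:2605.09512.

[GMZ] A. Giambruno, S. Mishchenko, M. Zaicev, On the colength of a variety of Lie algebras, *Internat. J. Algebra Comput.* 9 (1999), 483–491.

[Ko] B. Kostant, Lie algebra cohomology and the generalized Borel–Weil theorem, *Ann. of Math.* 74 (1961), 329–387.

[Ma] F. Mashurov, Distributive subvariety lattices and Lie-solvability of transposed Poisson algebras, arXiv:2612.02315.

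[Mi1] S. P. Mishchenko, Varieties of solvable Lie algebras with a distributive lattice of subvarieties, *Math. Notes* 52 (1992), 820–826.

[Mi2] S. P. Mishchenko, On varieties of Lie algebras not containing a three-dimensional simple algebra, *Russian Acad. Sci. Sb. Math.* 76 (1993), 189–197.

[Ra] Yu. P. Razmyslov, Finite basing of the identities of a matrix algebra of second order over a field of characteristic zero, *Algebra and Logic* 12 (1973), 47–63.

[Re] C. Reutenauer, *Free Lie Algebras*, Clarendon Press, 1993.

[Vo] I. B. Volichenko, Varieties of Lie algebras with identity $[[X_1,X_2,X_3],[X_4,X_5,X_6]]=0$ over a field of characteristic zero, *Siberian Math. J.* 25 (1984), 370–382.
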